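\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{The range of validity of rate equations for over-damped motion in fluctuating potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Brownian particle in a fluctuating potential is often described by rate equations in which the static rates are evaluated at the current potential. We determine when this is correct at low temperature $T$, in any dimension, for a potential driven by an Ornstein--Uhlenbeck process with correlation time $\tau$. The description is asymptotically exact whenever $\tau T^2\to\infty$, even if the minima move. If the barrier height has a generic minimum as a function of the noise, this condition is also necessary. It is therefore not enough that the fluctuations are slow compared with the relaxation in the wells. Below the threshold, down to $\tau=T^{-3/2-\varepsilon}$, a rate equation still holds, but the effective rate is larger by a factor $\exp(A/\tau T^2)$ with an explicit constant $A$. The proofs rest on an estimate of the escape rate for an individual noise path.
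\end{abstract}

\section{Introduction}

Many activated processes take place in an environment that changes while the system waits to cross a barrier. The standard model is an over-damped Brownian particle in a potential $V(x,z(t))$ with several wells, where $z(t)$ is a noise process with correlation time $\tau$ \cite{DG}. Following Bier and Astumian \cite{BA}, this model is often replaced by rate equations. One computes the rates $r_{ij}(z)$ with $z$ held fixed and inserts the current value $z(t)$. We call the result the \emph{frozen} rate equations.

Mielke \cite{Mielke} formulated this reduction for arbitrary dimension and general Markovian noise, and derived effective rates from it. His main conclusion rests on a heuristic argument and on one-dimensional examples. It is that the frozen equations apply if (i) the fluctuations are slow compared with the relaxation within the wells, and (ii) the minima do not move. If the relaxation time is of order one, (i) means $\tau\gg1$. The slightly stronger condition $\tau\gg\ln(1/T)$ is also in use \cite{Iwan}.

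Several formal theories go beyond this picture. Weak-noise expansions for Ornstein--Uhlenbeck barrier fluctuations were given in \cite{Reimann,RBH}. Talkner and \L uczka \cite{TL} treated smoothly moving wells by a projection method, and found that the admissible speed depends on the temperature. Smelyanskiy, Dykman and Golding \cite{SDG} showed that a weak force changes the logarithm of the rate by its work along the optimal escape path. Billings, Dykman and Schwartz \cite{BDS} averaged this correction over a random force. The first-order correction used below is the one found in these last two papers.

On the rigorous side, the static problem is well understood \cite{FW,BEGK}. The closest result for a driven system that we know is due to Berglund \cite{Berglund}. He proved that the mean transition time in a one-dimensional, periodically driven double well is the inverse of the averaged static rate, for a range of frequencies that are exponentially small in $1/T$. Recent related work treats one-dimensional diffusions with slowly varying drift \cite{Slow} and the Eyring--Kramers formula for non-Gibbsian diffusions \cite{NonGibbs}. We know of no earlier necessary and sufficient condition for the frozen equations with diffusive noise.

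The purpose of this paper is to prove such a condition for Ornstein--Uhlenbeck noise, in any dimension and with several competing exits. Condition (ii) can be dropped. Condition (i) has to be replaced by $\tau\gg T^{-2}$. The reason is that $z$ changes by about $\tau^{-1/2}$ while the particle climbs the barrier, and the resulting work has to be small compared with $T$. We also obtain the correct effective rates below this threshold.

Section 2 introduces the model and states the results. Section 3 gives an example that satisfies (i) and (ii) but for which the frozen rates are wrong by an unbounded factor. Section 4 contains the proofs, and section 5 the conclusions.

\section{Rate equations and their validity}

\subsection{The model}

The particle obeys the Langevin equation
\begin{equation}
dX=-\nabla V(X,z(t))\,dt+\sqrt{2T}\,dW .
\end{equation}
To avoid growth conditions we let it move on a flat torus of dimension $d$. The potential is smooth in both arguments. The noise $z(t)$ takes values in a compact interval, is right-continuous with left limits, and is independent of $W$. We put $z(t)=z(0)$ for $t<0$. We study the escape from one well, labelled $0$, under two assumptions.

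\begin{itemize}
\item[(V1)] For every $z$ the critical points of $V(\cdot,z)$ are non-degenerate. They then depend smoothly on $z$. The minima are $x_0(z),\dots,x_{N-1}(z)$.
\item[(V2)] For $j$ in a non-empty subset of $\{1,\dots,N-1\}$ there is a saddle $s_j(z)$ of index one, smooth in $z$, whose two descending branches end in $x_0(z)$ and $x_j(z)$. Let $H_j(z)=V(s_j,z)-V(x_0,z)$ and $H=\min_jH_j$. Let $D(z)$ be the component of $\{V<V(x_0,z)+H(z)\}$ that contains $x_0$. On $D(z)$, $|\nabla V|$ is at least a constant times the distance to the nearest of the points $x_0$, $s_j$.
\end{itemize}
Assumption (V2) says that the well has no inner structure below its lowest exit. The minima may move over distances of order one.

Fix a small radius $\rho$, specified in section 4.1. \emph{Target} $j$ is the closed ball of radius $\rho/2$ around $x_j(z(t))$. The particle starts in target $0$. Let $\Theta$ be the first time at which it is in another target, and $\chi$ the index of that target. We use the scales
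\[
\lambda=\ln(1/T),\qquad \ell=\lambda^2,\qquad L=\lambda^5,\qquad h=1/\lceil1/T\rceil .
\]

\subsection{Rates for fixed potentials}

As in transition path theory \cite{EV}, we date an escape by the last exit from the bottom of the well. Let $B(t)$ be the closed ball of radius $\rho$ around $\bar x(t)=\int_{t-1}^tx_0(z(s))\,ds$. An \emph{excursion} is a maximal time interval spent outside $B(t)$. It is \emph{final of type} $j\ge1$ if it reaches another target within time $L$, and the first such target is $j$. It is \emph{final of type} $\infty$ if it lasts longer than $L$ without doing so. Let $\sigma$ be the starting time of the first final excursion and $\iota$ its type. As long as $B(t)$ stays away from the other targets, $\Theta\ge\sigma$. If moreover $\iota\neq\infty$, then $\Theta\le\sigma+L$ and $\chi=\iota$.

For constant $z$ and $X(0)=x_0(z)$ we define the static rates as the plateau value of the escape flux,
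\begin{equation}
r_j(z)=P(2L\le\sigma<2L+1,\ \iota=j),\qquad r=\sum_{j=1}^{N-1}r_j .
\end{equation}
Theorem 1, applied to a constant path, shows that these are the escape rates of the static problem. We never replace them by the Kramers approximation, so the discrepancies found below are not caused by that approximation.

In the frozen rate equation the system jumps from $0$ to $j$ with rate $r_j(z(t))$. Let $\Theta^{\rm fr}$ and $\chi^{\rm fr}$ be the time and the destination of this jump. We call the frozen equation \emph{valid} if, as $T\to0$,
\begin{equation}
\sup_{t,j}\big|P(\Theta\le t,\chi=j)-P(\Theta^{\rm fr}\le t,\chi^{\rm fr}=j)\big|\to0 .
\end{equation}

\subsection{Rates for fluctuating potentials}

Let $\gamma_j(s)$ be the solution of $\dot\gamma=\nabla V(\gamma,z)$ that climbs from $x_0(z)$ to $s_j(z)$, with $|\gamma_j(0)-x_0|=\rho$. Fix $\eta>0$ and call the saddle $s_j$ \emph{low} at $z$ if $H_j(z)\le H(z)+\eta$. If $s_j$ is low at $z(t)$, take $\gamma_j$ at $z(t)$ and put
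\begin{equation}
w_j(t)=\frac1T\int_{-3L}^{3L}\big[\nabla V(\gamma_j(s),z(t+s))-\nabla V(\gamma_j(s),z(t))\big]\cdot\dot\gamma_j(s)\,ds .
\end{equation}
For all other $j$ put $w_j(t)=0$. Thus $Tw_j$ is the additional work caused by the change of the potential during the climb. Finally, let
\[
K(t)=\frac1T\sup_{|s|\le3L}|z(t+s)-z(t)|,\qquad \delta(t)=L^3(1+K)(\sqrt T+KT).
\]
Note that $|w_j|\le CK$.

\begin{theorem}
Fix $\varepsilon\in(0,1)$. For all sufficiently small $T$ and every noise path the following holds. Let $I=[t_0,t_0+h)$ with $t_0\ge2L$, and let $t\in I$ satisfy $K(t)\le T^{\varepsilon-1}$. Then, with $r_j,r$ evaluated at $z(t)$ and $w_j,\delta$ at $t$,
\begin{gather}
e^{-w_j-\delta}(r_j-Tr)\le h^{-1}P(\sigma\in I,\iota=j\mid\sigma\ge t_0)\le e^{-w_j+\delta}(r_j+Tr),\label{haz}\\
h^{-1}P(\sigma\in I,\iota=\infty\mid\sigma\ge t_0)\le Tr\,e^{\delta}\sum_je^{-w_j}.\label{hazinf}
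\end{gather}
If $K(0)\le T^{\varepsilon-1}$, then $P(\sigma<2L)\le e^{-c/T}$ for a constant $c>0$.
\end{theorem}

So the true rate is $r_j(z(t))e^{-w_j(t)}$. The noise need not be Markovian, stationary or continuous.

\subsection{Effective rates}

Now let $z=f(y)$, where $f$ is smooth with bounded first and second derivatives, and
\[
dy=-\tau^{-1}y\,dt+\sqrt{2/\tau}\,dW' .
\]
Brackets $\av{\cdot}$ denote the average over the stationary, standard Gaussian law of $y$. The relevant parameter is
\[
\kappa=\frac1{\tau T^2}.
\]
If $s_j$ is low at $z=f(y)$, define
\begin{gather}
G_j(s)=f'(y)\big[\partial_zV(\gamma_j(s),z)-\partial_zV(x_0,z)\big],\nonumber\\
A_j(y)=\int_{-\infty}^0G_j(s)^2\,ds+\int_0^\infty\big(G_j(\infty)-G_j(s)\big)^2\,ds .\label{Aj}
\end{gather}
Otherwise put $A_j(y)=0$. Note that $G_j(\infty)=dH_j(f(y))/dy$. Some statements need a generic minimum of the barrier.

\begin{itemize}
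\item[(V3)] There is a point $y_*$ with $H(f(y))\ge H_*+c\min(1,(y-y_*)^2)$, where $H_*=H(f(y_*))$. At $y_*$ the lowest saddle $s_{j_*}$ is unique, and $A:=A_{j_*}(y_*)=\int_{-\infty}^{\infty}G_{j_*}(s)^2ds>0$.
\end{itemize}
Under (V3) we take $\eta$ so small that no other saddle is low near $y_*$.

\begin{theorem}
Assume (V1) and (V2), let $\tau=\tau(T)\ge1$, and fix $\varepsilon\in(0,1/4)$. The following statements hold as $T\to0$, uniformly for $X(0)$ in target $0$ and $|y(0)|\le1/T$.
\begin{itemize}
\item[(a)] If $\tau T^2\to\infty$, the frozen rate equation is valid.
\item[(b)] Let $T^{-3/2-\varepsilon}\le\tau\le T^{-5}$, and assume that $\kappa$ is bounded or that (V3) holds. Put
\begin{equation}
\bar r_j=\av{r_j\,e^{\kappa A_j}},\qquad\bar r=\sum_j\bar r_j .\label{eff}
\end{equation}
Then $\bar r\,E\Theta\to1$ and
\[
\sup_{t,j}\Big|P(\Theta\le t,\chi=j)-\frac{\bar r_j}{\bar r}\big(1-e^{-\bar rt}\big)\Big|\to0 .
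\]
Under (V3), $\bar r=(1+o(1))\av r\,e^{A/\tau T^2}$.
\item[(c)] Assume (V3) and $\kappa\ge L^2$. Then
\[
-\ln\big(\av r\,E\Theta\big)\ge(1-o(1))\,A\min(\kappa,T^{\varepsilon-1}).
\]
If $\tau\ge T^{-1-\varepsilon}$, the left side equals $(1+o(1))A/\tau T^2$.
\end{itemize}
Under (V3), the frozen rate equation is valid if and only if $\tau T^2\to\infty$.
\end{theorem}

For $\tau\le T^{-5}$ the frozen equation predicts the effective rates $\av{r_j}$, as is shown in the proof. Since $A_j\ge0$, it can only underestimate the rates in (b). Because the theorem is uniform in the initial state, it can be applied to successive jumps. For two wells this gives the stationary occupancies.

\begin{corollary}
Let $N=2$, and let both wells satisfy the hypotheses of (b), with effective escape rates $\bar r^{(0)}$ and $\bar r^{(1)}$. Let $n_i$ be the stationary probability that the last target visited is $i$. Then $n_0/n_1=(1+o(1))\,\bar r^{(1)}/\bar r^{(0)}$.
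\end{corollary}

\section{A special case}

In one dimension $ds=dx/|V'|$ along the climb. With all quantities taken at $z=f(y_*)$,
\[
A=f'(y_*)^2\left|\int_{x_0}^{s_{j_*}}\frac{[\partial_zV(x)-\partial_zV(x_0)]^2}{|V'(x)|}\,dx\right| .
\]
As an example take
\[
V(x,z)=\tfrac14(1+z^2)(1-x^2)^2+z\,x^2(1-x^2)^2,\qquad f(y)=\tfrac1{50}\tanh(50y),
\]
for $|x|\le3/2$, and close the interval to a circle through one higher maximum. We have
\[
V'=x(x^2-1)\big[1+z^2+2z(3x^2-1)\big],
\]
and the bracket is positive. Hence the minima $\pm1$ and the saddle $0$ do not move at all. The barrier is $(1+z^2)/4$, so (V3) holds with $y_*=0$ and
\[
A=\int_0^1x^3(1-x^2)^3\,dx=\frac1{40}.
\]
For $\tau=T^{-7/4}$, conditions (i) and (ii) hold, and so does $\tau\gg\ln(1/T)$. Nevertheless, the true rate exceeds the frozen one by the factor $(1+o(1))\exp(T^{-1/4}/40)$.

\section{Mathematical aspects}

Throughout, $T$ is small. The positive constants $c,C$ may change from line to line. They do not depend on $T$, on $z$ or on the noise path.

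\subsection{The fixed potential}

Fix $z$, normalize $V(x_0)=0$, and let $\cL=T\nabla^2-\nabla V\cdot\nabla$. Let $B\subset B'$ be the balls of radii $\rho$ and $\rho'>2\rho$ around $x_0$. By (V1), (V2) and compactness we can choose $\rho'$, $\rho$, $b$ and $c_0$, independently of $z$, with the following properties.
\begin{itemize}
\item $V$ is uniformly convex on the ball of radius $2\rho'$ around each minimum. For $j\ge1$ these balls do not meet $D$.
\item $V\le b$ on $B$, $V\ge4b$ on $\partial B'$, and $V\le H-2b$ on $B'$.
\item With $B_{1/2}$ the ball of radius $\rho/2$ around $x_0$,
\begin{equation}
|\nabla V|^2\ge c_0V\ \text{ on }B',\qquad|\nabla V|^2\ge c_0(H-V)\ \text{ on }D\setminus B_{1/2}.\label{PL}
\end{equation}
\end{itemize}

\begin{lemma}
Let $P,P'$ be the laws of two diffusions with noise $\sqrt{2T}dW$ and the same starting point, whose drifts differ by at most $g$ during a time $t$. Then every event $\cG$ in that time satisfies
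\[
\big|\sqrt{-\ln P'(\cG)}-\sqrt{-\ln P(\cG)}\big|\le g\sqrt{t/4T}.
\]
\end{lemma}

\begin{proof}
The Girsanov density has $q$-th moment at most $\exp(q(q-1)g^2t/4T)$. H\"older's inequality gives $P'(\cG)\le P(\cG)^{1-1/q}\exp((q-1)g^2t/4T)$. Optimize over $q>1$, and then exchange $P$ and $P'$.
\end{proof}

\begin{lemma}
(i) From $x$, the level $v$ is reached within time $t$ with probability at most $e^{(V(x)-v)/T+Ct}$.

(ii) The probability of staying for a time $L/4$ in $\{x\in D\setminus B:V\le H-b\}$ is at most $e^{-cL/T}$.

(iii) From any point, the mean time needed to come within $\rho/4$ of some minimum is at most $C\lambda^2$.
\end{lemma}

\begin{proof}
Part (i) follows from $\cL e^{V/T}=(\nabla^2V)e^{V/T}$. Part (ii) follows from $\cL e^{V/2T}\le-(c/T)e^{V/2T}$ on the given set.

For (iii), let $\vartheta=T^{2/5}$ and let $p$ run over the critical points that are not minima. Define $\Psi$ by $\Psi'(v)=\sum_p((v-V(p))^2+\vartheta^4)^{-1/2}$. Then $\Psi(V)$ has oscillation $O(\lambda)$. Since $c\le\Psi'\le C\vartheta^{-2}$ and $|\Psi''|\le\vartheta^{-2}\Psi'$,
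\[
\cL\Psi(V)\le-\tfrac12\Psi'(V)|\nabla V|^2+CT^{1/5}.
\]
This is at most $-c$ outside the $\rho/4$-balls around the minima and the $\vartheta$-balls around the points $p$.

At $p$ choose a unit eigenvector $e$ of the Hessian with eigenvalue $-\mu<0$. Put $v=\mu(e\cdot(x-p))^2/T$ and $\psi_p=\ln(1+v)$. For $|x-p|\le2\vartheta$,
\[
\cL\psi_p=2\mu\,\frac{1+v^2}{(1+v)^2}+O(\vartheta^2/\sqrt T)\ge\mu/2 .
\]
Let $\theta_p$ be a cutoff that falls from $1$ to $0$ between the radii $\vartheta$ and $2\vartheta$. In that shell $\cL(\theta_p\psi_p)\ge-C\lambda$. Hence for a large constant $C'$ the function $C'\lambda\Psi(V)-\sum_p\theta_p\psi_p$ is mapped by $\cL$ to a function that is at most $-c$ outside the $\rho/4$-balls. Its oscillation is $O(\lambda^2)$, and Dynkin's formula gives (iii).
\end{proof}

Call an excursion \emph{wide} if it lasts longer than $L$ or comes within $\rho$ of another minimum. Final excursions are wide, and they remain so if the targets are slightly displaced. A wide excursion either reaches the level $H-b$ within time $L$ or lingers as in (ii). Therefore, starting in $B$,
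\begin{equation}
P(\text{a wide excursion begins within time }3L)\le e^{-(H-2b)/T+CL}.\label{crude}
\end{equation}
Start in $B$ at a time $u\ge t_0-2L-1$. Let $\cN$ be the event that $X$ leaves $B'$ before $t_0$ and that a wide excursion begins in $I=[t_0,t_0+h)$. By (i), leaving $B'$ has probability at most $e^{-3b/T+CL}$. Applying (\ref{crude}) at the next visit to $B$ gives
\begin{equation}
P(\cN)\le e^{-(H+b)/T+CL}.\label{negl}
\end{equation}

\begin{lemma}
Starting at any $x\in B$ at a time $u$ with $L\le t_0-u\le2L+1$,
\[
P(\sigma\in I,\iota=j)=(1+O(T))\,h\,r_j+O(e^{-(H+b/2)/T}).
\]
Moreover, $r\ge e^{-H/T-C\ell}$.
\end{lemma}

\begin{proof}
Put $t_1=t_0-L/2$. For $x'\in B'$, let $\Phi(x')$ be the probability of the following event for a particle at $x'$ at time $t_1$: it reaches $B$ before any other target, and its first final excursion after that begins in $I$ and has type $j$. Put $\Phi=0$ outside $B'$. If $X$ stays in $B'$ until $t_1$, this event agrees with $\{\sigma\in I,\iota=j\}$ unless $X$ lingers in $B'\setminus B$ for a time $L/3$.

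Extend $V$ from $B'$ to a potential on $\mathbb R^d$ with bounded Hessian $\ge\mu>0$. Let $\tilde P_s$ be its semigroup and $\pi$ its Gibbs measure. The two diffusions agree until they leave $B'$, and $\Phi$ obeys the bound (\ref{crude}). By Lemma 2 and (\ref{negl}),
\[
P(\sigma\in I,\iota=j)=\tilde P_{t_1-u}\Phi(x)+O(e^{-(H+b/2)/T}).
\]
Wang's Harnack inequality \cite{Wang} states that for $p>1$ and $\Phi\ge0$,
\[
(\tilde P_s\Phi(x))^p\le\tilde P_s(\Phi^p)(x')\,\exp\frac{p\mu|x-x'|^2}{2T(p-1)(e^{2\mu s}-1)} .
\]
Take $p=1+T^2$ and $s\ge L/2$, and use $\Phi^p\le\Phi$. Apply the inequality in both directions and integrate $x'$ against $\pi$. Numbers larger than $e^{-C/T}$ change by a factor $1+O(T)$ when raised to the power $p$. Hence
\[
\tilde P_s\Phi(x)=(1+O(T))\pi(\Phi)+O(e^{-(H+b)/T}).
\]
The number $\pi(\Phi)$ does not depend on $x$, $u$ or $t_0$. Since $r_j$ is a sum of $1/h$ such probabilities, the first claim follows.

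For the second claim, start at $x_0$ at time $-2L$ and let $s_j$ be a lowest saddle. With probability at least $1/2$ the particle stays in $B$ until time $-\ell$ and is then within $C\sqrt T$ of $x_0$. From its position draw a path $\varphi$ as follows. On $[-\ell,\ell]$ it stays within $C\sqrt T$ of $\gamma_j(s-\frac12)$ and obeys $\dot\varphi=\nabla V(\varphi)+O(\sqrt T)$. On $[\ell,2\ell]$ it follows the other branch to within $\rho/4$ of $x_j$ and obeys $\dot\varphi=-\nabla V(\varphi)+O(\sqrt T)$. This is possible because $\ell\gg\lambda$. In the tube $\sup|X-\varphi|\le\sqrt T$ we have $\sigma\in[0,1)$ and $\iota=j$.

Reversing the drift on $[-\ell,\ell]$ gives a law with density
\[
\exp\Big(\frac{V(X(\ell))-V(X(-\ell))}T-\int_{-\ell}^{\ell}\nabla^2V\,ds\Big),
\]
which is at most $e^{H/T+C\ell}$ on the tube. Under this law $X-\varphi$ has drift $O(\sqrt T)$ inside the tube. Without drift the tube has probability at least $e^{-C\ell}$, and by Lemma 1 the same is true with this drift.
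\end{proof}

Call a continuous curve $X$ an \emph{$a$-orbit with speed} $v(s)$ if, for all $s,s'$,
\[
\Big|X(s)-X(s')+\int_{s'}^sv\,\nabla V(X)\Big|\le2a .
\]

\begin{lemma}
Let $\sqrt T\le a\le a_0$, with $a_0$ a small constant, and fix $v_0>0$.

(i) There is a constant $C_1$ such that an $a$-orbit with speed in $[v_0,1]$, starting in $\bar D$ at distance at least $C_1a$ from all $s_j$, reaches $B$ within time $C\lambda$. Until then it stays within $Ca$ of $D$.

(ii) An $a$-orbit with speed $1+O(a)$ that starts within $O(a)$ of $s_j$ stays within $Ca$ of a solution of $\dot x=-\nabla V$ on the unstable manifold of $s_j$.
\end{lemma}

\begin{proof}
The curve $\xi(s)=X(0)-\int_0^sv\nabla V(X)$ is within $2a$ of $X$ and obeys $\dot\xi=-v\nabla V(\xi)+O(a)$.

(i) Put $q=H-V(\xi)$. As long as $|\nabla V(\xi)|\ge Ca$, we have $\dot q\ge c|\nabla V|^2$. During the first unit of time the distance to the saddles stays above $cC_1a$. So, unless it has entered $B_{1/2}$, $\xi$ is then in $D$ with $q\ge cC_1^2a^2$. If $C_1$ is large, (\ref{PL}) gives $\dot q\ge cq$ from then on until $\xi$ enters $B_{1/2}$. Since $q\le H$, this takes a time at most $C\lambda$.

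(ii) Take a small box around $s_j$, with coordinates along the stable and unstable eigenspaces. Suppose $\xi$ and an exact solution stay in the box during $[0,s_1]$. Use variation of constants, forward for the stable part and backward for the unstable part. The nonlinear terms have a small Lipschitz constant, so the maximal distance is at most
\[
C\big(a+|\text{stable part of the difference at }0|+|\text{unstable part at }s_1|\big).
\]
Let $s_1$ be the exit time of $\xi$ from the box, or the end of the time interval. Choose the solution on the unstable manifold that has the same unstable coordinate as $\xi$ at $s_1$. At time $0$ its stable coordinate is a small multiple of its unstable one and can be absorbed. The distance is therefore at most $Ca$ on $[0,s_1]$.

After $s_1$ the branch reaches the convex neighbourhood of its minimum in bounded time. Gronwall's inequality covers this interval, and contraction covers the rest.
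\end{proof}

\subsection{A single escape}

\begin{lemma}
Under the hypotheses of Theorem 1, start at any point of $B(u)$ at a time $u\in[t_0-2L,t_0-L]$. Then $h^{-1}P(\sigma\in I,\iota=j)$ and $h^{-1}P(\sigma\in I,\iota=\infty)$ obey the bounds (\ref{haz}) and (\ref{hazinf}) with $\delta/2$ in place of $\delta$. Moreover, $P(\sigma<t_0)\le e^{-c/T}$.
\end{lemma}

\begin{proof}
\emph{Step 1: the moving frame.} Shift time so that $t_0=0$. Write $V=V(\cdot,z(t))$ and $\omega(s)=\bar x(s)-x_0(z(t))$, and replace $X$ by $X-\omega$. Then $B(s)$ becomes the fixed ball $B$, and the targets are displaced by $O(KT)$ from their static positions. The drift becomes $-\nabla V+F$, with
\[
F(x,s)=\nabla V(x,z(t))-\nabla V(x+\omega(s),z(s))-\dot\omega(s),\qquad|F|+|\nabla F|\le CKT .
\]
Let $P^F$ be the true law on $[u,L+h]$, let $P$ be the law with $F=0$, and put $Z=dP^F/dP$. The bound on $P^F(\sigma<0)$ follows from (\ref{crude}) and Lemma 1.

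Let $\cE$ be the event that $X$ stays in $B'$ during $[u,0]$ and a wide excursion begins in $I$. For displaced and for static targets, $\{\sigma\in I\}\subset\cE\cup\cN$.

\emph{Step 2: reversing the drift.} Let $\zeta$ be the exit time from $D$ and $s_e=\min(\zeta,2\ell)$. Put
\[
\beta(s)=\frac1{1+e^{c_0(|s|-\ell)}}\quad\text{for }-2\ell\le s<s_e,
\]
and $\beta=0$ otherwise. Let $Q$ be the law under which
\[
dX=(2\beta-1)\nabla V\,ds+\sqrt{2T}\,d\tilde W ,
\]
with $\tilde W$ a Brownian motion started at time $u$. By the formulas of Girsanov and It\^o,
\[
T\ln\frac{dQ}{dP}=\int\beta\,dV(X)+\int\beta(1-\beta)|\nabla V|^2ds-T\int\beta\,\nabla^2V\,ds .
\]
Integrate the first term by parts, writing it with $V$ for $s<0$ and with $V-H$ for $s>0$. On $\cE$ it equals
\[
H+O(e^{-c_0\ell})-\int_{-2\ell}^0|\dot\beta|\,V\,ds-\int_0^{s_e}|\dot\beta|\,(H-V)\,ds .
\]
On $\cE$ the particle is in $B'$ for $s<0$ and in $D\setminus B$ for $h<s<s_e$. On $I$ we have $|\dot\beta|=O(e^{-c_0\ell})$. Since $|\dot\beta|=c_0\beta(1-\beta)$, (\ref{PL}) shows that the last two integrals are compensated by $\int\beta(1-\beta)|\nabla V|^2$. Thus $dQ/dP\ge e^{H/T-C\ell}$ on $\cE$. Together with Lemma 3 and (\ref{negl}) this gives, for every event $\cG$,
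\begin{equation}
P(\cE\cap\cG)\le h\,r\,e^{C\ell}\,Q(\cG),\qquad|\ln r+H/T|\le C\ell .\label{main}
\end{equation}

Define the size of the noise by
\[
a=\sqrt T+\sqrt{2T}\sup_s|\tilde W(s)|+\frac{\sup_s|\int_u^sF\cdot d\tilde W|}{(1+K)\sqrt T}.
\]
Let $\cS$ be the event that $X$ avoids the $\rho/4$-balls around all minima during $[2\ell,L/2]$. The exponential martingale inequality and Lemma 2(iii), iterated, give
\begin{equation}
Q(a>\alpha)\le Ce^{-\alpha^2/CTL},\qquad Q(\cS)\le e^{-c\lambda^3}.\label{tails}
\end{equation}

\emph{Step 3: the shape of the path.} Work on $\cE\cap\{a\le a_0\}$. The path is an $a$-orbit with speed $1-2\beta$. Read backward in time, it is an $a$-orbit with speed $2\beta-1$. The modulus of the speed is bounded below, except within one time unit of $\pm\ell$. Over these bounded intervals, being within $O(a)$ of a critical point is preserved by Gronwall's inequality.

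On $[u,0]$ the path stays in the convex ball $B'$. Contraction, forward from $u$ and backward from $0$, gives
\[
|X(s)-x_0|\le Ca+Ce^{-c\min(s-u,|s|)}\qquad(u\le s\le0).
\]
In particular no final excursion begins before $I$. During $I$ the path stays near $B$, so $s_e>h$.

The point $X(s)$ is within $C_1a$ of a saddle for $s=s_e$ and for $\ell+1\le s\le s_e$. Otherwise Lemma 4(i) would bring it back to $B$, and the excursion would not be wide. The same holds for $\ell/2\le s\le\min(s_e,\ell-1)$. Otherwise Lemma 4(i), applied backward, would give a visit to $B$ after time $h$. Hence, with $s_1=\min(s_e,\ell/2)$, the path stays within $Ca$ of one saddle $s_m$ during $[s_1,s_e]$. This saddle is low, because $H_m\le H+Ca^2$.

On $[-\ell/2,s_1)$ we have $\beta=1-O(T)$. Apply Lemma 4(ii) backward from $s_1$. The path meets $\partial B$ during $I$, so it follows the branch to $x_0$. That branch crosses $\partial B$ once and transversally, which fixes the time shift up to $O(a)$. Altogether,
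\begin{equation}
\begin{aligned}
|X(s)-\gamma_m(s-t)|&\le Ca&&(-2\ell\le s\le s_e),\\
|\beta\nabla V(X(s))-\dot\gamma_m(s-t)|&\le Ca&&(|s|\le2\ell).
\end{aligned}\label{shadow}
\end{equation}
In the second line we used that both terms are $O(a)$ outside $[-\ell/2,s_1)$.

Finally apply Lemma 4(ii) forward from $s_e$. The only minima that the path can approach are $x_0$ and $x_m$, so the only possible types are $m$ and $\infty$. Outside $\cS$ it comes within $\rho/4$ of one of these two minima by time $L/2$. This cannot be $x_0$, because the excursion is wide. So outside $\cS$ we have $\sigma\in I$ and $\iota=m$, for displaced and for static targets.

\emph{Step 4: the work.} Girsanov's formula reads
\[
\ln Z=\frac1T\int\beta F\cdot\nabla V\,ds+\frac1{\sqrt{2T}}\int F\cdot d\tilde W-\frac1{4T}\int|F|^2ds .
\]
By (\ref{shadow}), the first term equals $T^{-1}\int_{-2\ell}^{2\ell}F(\gamma_m,s)\cdot\dot\gamma_m\,ds+O(Ka\ell)$, where $\gamma_m$ is taken at $s-t$. We have
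\[
F(\gamma_m,s)=-[\nabla V(\gamma_m,z(s))-\nabla V(\gamma_m,z(t))]-\operatorname{Hess}V(\gamma_m)\,\omega-\dot\omega+O(K^2T^2).
\]
Since $\ddot\gamma_m=\operatorname{Hess}V\,\dot\gamma_m$, the terms containing $\omega$ contribute the total derivative of $-\omega\cdot\dot\gamma_m$. Its boundary values are $O(e^{-c\ell})$. This is why the motion of the minimum does no harm. We obtain
\begin{equation}
|\ln Z+w_m|\le C(1+K)a\ell+CK^2TL .\label{work}
\end{equation}

\emph{Step 5: summation.} Put $\alpha_1=L^2(\sqrt T+KT)$. For $a\le\alpha_1$ the right side of (\ref{work}) is at most $\delta/4$. There are three exceptional sets.

First, $\cN$ and $\cE\cap\{a>a_0\}$ have $P$-probability at most $e^{-H/T-c/TL}$. By Lemma 1, passing to $P^F$ costs a factor at most $e^{CK\sqrt L}$ in this bound. Since $K\le T^{\varepsilon-1}$, both probabilities are at most $T^3hr\min_je^{-|w_j|}$.

Second, let $\alpha=2^k\alpha_1$. By (\ref{main}), (\ref{tails}) and (\ref{work}), the part of $\cE$ with $\alpha<a\le\min(2\alpha,a_0)$ and saddle $m$ has $P^F$-probability at most
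\[
hr\,e^{-w_m+\delta/4}\exp\big(C\ell+C(1+K)\alpha\ell-\alpha^2/CTL\big).
\]
Now $\alpha^2/TL$ is at least $L(1+K)\alpha$ and at least $4^kL^3$. The sum over $k$ is therefore at most $T^3hr\,e^{-w_m+\delta/4}$. The $P$-probability of these sets is at most $T^3hr$.

Third, $\cE\cap\cS\cap\{a\le\alpha_1\}$ has $P$-probability at most $hr\,e^{C\ell-c\lambda^3}\le T^3hr$. On it, $Z\le e^{-w_m+\delta/4}$.

What remains of $\cE$ splits into sets $\cG_j$ on which $m=\iota=j$ and $|\ln Z+w_j|\le\delta/4$. By Lemma 3,
\[
P(\cG_j)=(1+O(T))\,hr_j+O(T^3hr).
\]
If there is no low saddle leading to $j$, then $\cG_j$ is empty and $r_j=O(T^3r)$. Paths with saddle $m$ contribute only to the types $m$ and $\infty$. Adding up the contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $\nu$ be the first time $\ge t_0-2L$ at which $X$ is in $B(\cdot)$. The event $\{\sigma\ge t_0-2L\}$ is determined at time $\nu$. On it $\nu\le t_0-L$, because excursions that are not final last at most $L$. Apply Lemma 5 at time $\nu$ by the strong Markov property. This gives the bounds, with $\delta/2$, conditionally on $\sigma\ge t_0-2L$. It also shows that conditioning on $\sigma\ge t_0$ instead changes them by a factor $1+O(e^{-c/T})$. The bound on $P(\sigma<2L)$ follows from (\ref{crude}) and Lemma 1.
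\end{proof}

\subsection{Averaging over the noise}

Let $H_*=\inf_yH(f(y))$. By (\ref{main}), $r(f(y))\le e^{-H_*/T+C\ell}$ and $\av r=e^{-(H_*+o(1))/T}$. Gaussian tail bounds and a union bound over unit intervals show the following for $\tau\ge T^{-1-\varepsilon}$. With probability $1-o(1)$, up to any time of the form $e^{C/T}$,
\begin{equation}
|y|\le2/T,\qquad TK\le CL/\sqrt{\tau T}\le T^{\varepsilon/4}.\label{good}
\end{equation}
So Theorem 1 applies at all these times.

\paragraph{Very slow noise.} Let $\tau\ge T^{-5}$. Then $K\le T^{1/2}$ in (\ref{good}). Averaging (\ref{haz}) over $t\in I$ gives the conditional probability $\int_I(r_j+O(T^{1/3})r)\,dt$ for type $j$. For type $\infty$ it is $O(T)\int_Ir\,dt$. The expected value of $\int r\,dt$ up to the frozen jump is one. So the two processes can be coupled to jump in the same interval and to the same state, with probability $1-o(1)$. Then $|\Theta-\Theta^{\rm fr}|\le L+1$. As $Lr\to0$ uniformly, (a) follows in this range.

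\paragraph{The Gaussian average.} Let $T^{-1-\varepsilon}\le\tau\le T^{-5}$, let $y$ be stationary, and put
\[
\Delta=L^4\big(\sqrt T(1+\kappa)+T\kappa^2\big).
\]
We claim that for $|y_0|\le T^{-1/2}$,
\begin{equation}
E\big[e^{-w_j\pm\delta};\,K\le T^{\varepsilon/4-1}\ \big|\ y(t)=y_0\big]=\exp\big(\kappa A_j(y_0)+O(\Delta)\big).\label{gauss}
\end{equation}
Put $Y(s)=y(t+s)-y_0$ and $K'=T^{-1}\sup_{|s|\le3L}|Y(s)|$, so that $K\le CK'$. Then
\[
w_j=w'+O(TK'^2),\qquad w'=\frac1T\int_{-3L}^{3L}Y\dot G_j\,ds .
\]
If $s_j$ is not low, take $w'=0$. Given $y_0$, the past and the future are independent Ornstein--Uhlenbeck processes. Integration by parts on each half-line shows that $w'$ is Gaussian, with mean $O(\kappa\sqrt T)$ and variance $2\kappa A_j+O(\kappa^2T^2)$. Hence $Ee^{-w'}=e^{\kappa A_j+O(\Delta)}$.

Weighting the law with $e^{-w'}$ shifts $Y(s)$ by $-\operatorname{Cov}(Y(s),w')=O(\kappa T)$ and leaves the covariance unchanged. Under the weighted law, therefore, $K'\le C\kappa+K_0$ with $P(K_0>v)\le Ce^{-v^2/C\kappa L}$. The remaining exponent is bounded in modulus by $CL^3(\sqrt T+\sqrt TK'+TK'^2)$. Since $L^4T\kappa\to0$, its exponential moment is $e^{O(\Delta)}$. The restriction on $K$ has weighted probability $1-O(e^{-c/T})$. This gives the upper bound in (\ref{gauss}), and Jensen's inequality gives the lower bound.

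Under (V3) we also have
\begin{equation}
\bar r=\av r\,e^{\kappa A+O(\Delta)},\qquad\av{re^{\kappa A_j}}\le\av r\,e^{\kappa A+O(\Delta)}\quad\text{for all }j.\label{laplace}
\end{equation}
Indeed, values of $y$ outside a fixed neighbourhood of $y_*$ are exponentially negligible, because $\kappa=o(1/T)$. Inside it, $r_{j_*}=(1+O(T^3))r$ and the other $A_j$ vanish. Also $|A_{j_*}(y)-A|\le C|y-y_*|$, because $\gamma_j$ depends smoothly on $z$ and converges exponentially at both ends. By (\ref{main}), $r/\av r\le\exp(C\ell-c(y-y_*)^2/T)$. So only $|y-y_*|\le L(\sqrt T+\kappa T)$ contributes, and there $\kappa|A_{j_*}-A|=O(\Delta)$.

\paragraph{The exponential law.} By (\ref{good}) and Theorem 1, a departure before time $3\tau\lambda+3L$ has probability $o(1)$. From time $3\tau\lambda$ on, $y$ can be coupled with a stationary process with probability $1-o(1)$. So we may assume that $y$ is stationary.

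Let $U(t)$ be any of the bounds in (\ref{haz}) and (\ref{hazinf}), multiplied by the indicator of $K(t)\le T^{\varepsilon/4-1}$. Then $|U|\le e^{-(H_*-o(1))/T}$, so the values $|y|>T^{-1/2}$ are negligible in $EU$. In case (b) we have $\Delta\to0$. By (\ref{gauss}) and (\ref{laplace}), or by the boundedness of $\kappa$, both bounds for type $j$ have mean $\bar r_j+o(\bar r)$. The bound for type $\infty$ has mean $o(\bar r)$.

Each $U(t)$ depends only on the noise in $[t-3L,t+3L]$. Functions of an Ornstein--Uhlenbeck path on two intervals separated by a gap $s$ have correlation at most $e^{-s/\tau}$. So, for fixed $v$, the sum of $hU$ over the intervals up to time $v/\bar r$ has variance at most
\[
C\,\frac v{\bar r}\,(\tau+L)\sup U^2=e^{-(H_*+o(1))/T}.
\]
The accumulated conditional probability of type $j$ is thus $v\bar r_j/\bar r+o(1)$ in probability, and that of type $\infty$ is $o(1)$. This proves the limit law in (b).

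The same argument with $U=r_j(z(t))$ shows that, for all $1\le\tau\le T^{-5}$, the frozen equation has an exponential law with rates $\av{r_j}$. If $\kappa\to0$, then $\bar r_j=\av{r_j}+o(\av r)$. This completes the proof of (a).

In case (c) with $\tau\ge T^{-1-\varepsilon}$ we have $\Delta=o(\kappa)$. The upper bounds on $EU$ give $P(\Theta\le t)\le t\av re^{\kappa A+o(\kappa)}+o(1)$ for $t\le e^{C/T}$. Hence
\begin{equation}
-\ln(\av rE\Theta)\le(1+o(1))\kappa A .\label{upper}
\end{equation}

\paragraph{The mean escape time.} Suppose that $P(\Theta\le t_1)\ge p$ from every position and every $|y|\le1/T$, where $t_1\ge3\tau\lambda$ and $t_1/p\le e^{C/T}$. After each period $t_1$, the condition $|y|\le1/T$ fails with probability at most $e^{-c/T^2}$. So $P(\Theta>nt_1)\le(1-p)^n+ne^{-c/T^2}$. Comparison with Brownian motion through Lemma 1 gives, for every noise path and every position,
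\begin{equation}
P(\Theta>n)\le(1-e^{-C/T})^n .\label{doeblin}
\end{equation}
Using the first bound up to a time $e^{C'/T}$ and the second beyond it, we get
\begin{equation}
E\Theta^2\le C(t_1/p)^2 .\label{restart}
\end{equation}

In case (b), wait for a time $3\tau\lambda$. During the next $L$ units of time $z$ moves by at most $L/\sqrt\tau$, with probability $1-o(1)$. By Lemmas 1 and 2(iii), the particle then reaches some target with probability $1-o(1)$. If this is target $0$, the limit law applies. So (\ref{restart}) holds with $t_1=2/\bar r$ and $p=1/2$. Thus $\bar r\Theta$ is uniformly integrable, and $\bar rE\Theta\to1$. This completes the proof of (b).

\paragraph{Proof of (c).} Let $\alpha=T\min(\kappa,T^{\varepsilon-1})$. Let $G=G_{j_*}$, taken at $y_*$, and put
\[
\varphi(s)=y_*+2\alpha\int_0^sG .
\]
Since $G(\pm\infty)=0$, the path $\varphi$ converges exponentially at both ends. Put $t=3\tau\lambda+3L$ and consider the tube
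\[
|y(t+s)-\varphi(s)|\le\alpha/L\qquad(|s|\le3L).
\]
The density of $y(t-3L)$ is bounded below near $y_*$. On the tube, the Ornstein--Uhlenbeck law has density at least $e^{-CL}$ with respect to that of $\sqrt{2/\tau}\,W'$. Shift by $\varphi$ with the Cameron--Martin formula, and use the symmetry of the tube and the Brownian small-ball bound. The tube then has probability at least
\[
\exp\big(-\tau\alpha^2A-CL^3/\tau\alpha^2-CL\big)=\exp\big(-\tau\alpha^2A-o(\alpha/T)\big).
\]
The last step uses $\kappa\ge L^2$, $\tau\ge1$ and $\varepsilon<1/4$.

Fix a noise path in the tube. During $[t-2L,t-L]$ it is constant up to $O(\alpha/L)$. By Lemmas 1 and 2(iii), from any position the particle reaches a target in this interval with probability at least $\exp(-C-C\alpha^2/LT)$. If this is not target $0$, it has escaped. Otherwise apply Lemma 5 with $t_0=t$. Here $K\le C\alpha/T$, $\delta=o(\alpha/T)$, and $r_{j_*}-Tr\ge e^{-H_*/T-o(\alpha/T)}$. Integration by parts gives
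\[
-w_{j_*}=\frac1T\int\dot\varphi\,G\,ds+o(\alpha/T)=(2A+o(1))\frac\alpha T .
\]
Since $\tau\alpha^2\le\alpha/T$, the probability of an escape before $t+L+1$ is at least
\[
p=\exp\big(-H_*/T+(A-o(1))\,\alpha/T\big).
\]
Now (\ref{restart}) and $\av r\le e^{-H_*/T+C\ell}$ give the inequality in (c). The equality follows from (\ref{upper}).

\paragraph{Necessity.} Assume (V3), and suppose that $\kappa\ge c$ along a sequence $T\to0$. The variable $\av r\Theta^{\rm fr}$ converges to an exponential variable with rate one. Where $\kappa\le L^2$, (b) shows that $\av r\Theta$ is asymptotically exponential with rate $e^{\kappa A}\ge e^{cA}$. Where $\kappa\ge L^2$, (c) shows that $\av r\Theta\to0$. In both cases the frozen equation is not valid. This completes the proof of Theorem 2.\qed

\begin{proof}[Proof of the Corollary]
Consider the stationary process $(X,y)$. A period of residence in a well runs from the arrival in its target to the next arrival in the other one. Call it regular if it begins with $|y|\le1/T$. By (\ref{doeblin}) and the Gaussian tail of $y$, a given time lies in an irregular period with probability at most $e^{-c/T^2}$.

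Let $\nu_i$ be the mean number of regular periods in well $i$ per unit time. By (b) and the strong Markov property,
\[
n_i=(1+o(1))\,\nu_i/\bar r^{(i)}+O(e^{-c/T^2}).
\]
A regular period is followed by a regular one with probability $1-o(1)$, so $\nu_0/\nu_1\to1$. Since $n_0+n_1=1$ and $e^{-C/T}\le\bar r^{(i)}\le1$, the additive errors are negligible.
\end{proof}

\section{Outlook and conclusions}

For Ornstein--Uhlenbeck fluctuations, the two conditions of \cite{Mielke} can be replaced by the single condition $\tau T^2\to\infty$. The minima may move. Under (V3) the condition cannot be weakened, even if the minima and the saddle are fixed.

For $T^{-3/2-\varepsilon}\le\tau\lesssim T^{-2}$ the description by rates survives, but the rates have to be taken from (\ref{eff}). They depend on the fluctuations along the whole climb, and not only on the barrier heights. For two wells that satisfy (V3), the ratio of the occupancies differs from the ratio of the averaged static rates by the factor $\exp(\kappa(A^{(1)}-A^{(0)}))$. These statements concern the limit $T\to0$. They do not contradict the good agreement found in \cite{Mielke} at moderate temperatures.

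Some questions remain. Necessity is proved only under (V3). If the barrier is monotone in $y$ and saturates, a smaller $\tau$ may suffice. Below $\tau=T^{-3/2-\varepsilon}$ we obtain the logarithm of the correction, or a bound on it, but no prefactor. For competing exits the additive error in (\ref{haz}) is measured against the total rate, so the rates of very unlikely exits are not resolved. Finally, Theorem 1 does not depend on the type of noise. It reduces the same question for other slow noise processes to the study of the average of $r_je^{-w_j}$.

\end{document}
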